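\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rat}{\dashrightarrow}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Effb}{\overline{Eff}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

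\begin{document}

\title{Zariski decompositions on projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pseudoeffective \(\R\)-divisor on a projective bundle over a curve has a Zariski decomposition on a birational model, which can be chosen independently of the divisor. Nakayama had shown existence when the Harder--Narasimhan filtration has length at most three. The result characterizes curves: over every base of dimension at least two, some projective bundle carries a big divisor with no Zariski decomposition. In particular, such divisors occur in Picard number two.
\end{abstract}

\maketitle

\section{Introduction}

Let \(D\) be a pseudoeffective \(\R\)-divisor on a smooth complex projective variety \(X\). Removing from \(D\) its asymptotic multiplicities along prime divisors leaves a divisor \(P_\sigma(D)\), which is nef if \(X\) is a surface. In higher dimensions one must also remove base loci of larger codimension, and \(D\) is said to admit a \emph{Zariski decomposition} if \(P_\sigma(f^\ast D)\) is nef for some birational morphism \(f : W \to X\). When there is such a model, asymptotic questions about \(D\) reduce to questions about a nef divisor.

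Projective bundles have been the main testing ground for the existence of these decompositions. Cutkosky used them to show that irrational coefficients are needed~\cite{cutkosky}, and the first divisor with no decomposition at all was found by Nakayama on a \(\P^2\)-bundle over an abelian surface~\cite[Theorem IV.2.10]{nakayama}. For a vector bundle \(E\) on a curve, Nakayama proved that every pseudoeffective divisor on \(\P(E)\) has a Zariski decomposition if the Harder--Narasimhan filtration of \(E\) has length at most three, and left the general case open~\cite[\S IV.3]{nakayama}. These varieties need not be Mori dream spaces: already on a ruled surface, a nef divisor may have no effective multiple.

Much has since been computed for projective bundles over curves, including volumes \cite{wolfe,chen}, cones of cycles~\cite{fulger,fulgerlehmann} and Newton--Okounkov bodies~\cite{montero}. Mu\~noz, Di Sciullo and Sol\'a Conde proved the existence of \emph{weak} Zariski decompositions, in which \(f^\ast D\) is only asked to be the sum of a nef and an effective divisor~\cite{mds}, and Misra extended this to fiber products~\cite{misra}. Our first result settles Nakayama's problem for filtrations of any length.

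\begin{theorem}
\label{curves}
Let \(E\) be a vector bundle on a smooth projective curve. There is a birational morphism \(f : W \to \P(E)\) from a smooth projective variety such that \(P_\sigma(f^\ast D)\) is nef for every pseudoeffective \(\R\)-divisor \(D\) on \(\P(E)\).
\end{theorem}

Nakayama's counterexample depends on the round nef cone of its base, so one might hope that Theorem~\ref{curves} extends to bases with simple cones, such as projective spaces. It extends to no other base at all.

\begin{theorem}
\label{higher}
Let \(B\) be any smooth projective variety of dimension at least two. There is a vector bundle \(E\) on \(B\) for which the tautological divisor on \(\P(E)\) is big and admits no Zariski decomposition. If \(B\) is a surface, \(E\) can be taken of rank five.
\end{theorem}

In Picard number one every pseudoeffective divisor is nef. The case \(B = \P^2\) therefore gives an example of the least possible Picard number.

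\begin{corollary}
There is a smooth rational projective sixfold of Picard number two with a big Cartier divisor that admits no Zariski decomposition.
\end{corollary}

The fiber in Theorem~\ref{curves}, unlike the base, can be made much more general. The next statement covers Grassmann and flag bundles, fiber products of these, and bundles of smooth toric or Fano varieties with connected reductive structure group.

\begin{theorem}
\label{general}
Let a connected reductive group \(G\) act on a smooth Mori dream space \(Z\), let \(\cP\) be a principal \(G\)-bundle on a smooth projective curve, and let \(X = \cP \times^G Z\). There are a birational morphism \(f : W \to X\) from a smooth projective variety and a finite rational fan with support \(\Effb(X)\) such that \(P_\sigma(f^\ast D)\) is nef for every pseudoeffective \(D\), and its class depends linearly on \(D\) on each cone of the fan.
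\end{theorem}

Section~\ref{prelims} collects what we need about asymptotic multiplicities and Harder--Narasimhan filtrations. Theorem~\ref{curves} is proved in Section~\ref{curvesect}, together with a formula for the negative part, and Theorem~\ref{higher} in Section~\ref{examplesect}. Section~\ref{generalsetup} gives a criterion for fibrations over curves which implies Theorem~\ref{general}.

\section{Preliminaries}
\label{prelims}

We work over \(\C\), and birational models are smooth and projective. We write \(\P(E) = \Proj \Sym E\), with tautological divisor \(\xi\). A divisorial valuation on \(X\) is a positive multiple of \(\ord_\Gamma\), where \(\Gamma\) is a prime divisor on a birational model of \(X\). It can be evaluated on \(\R\)-divisors on any model, on ideal sheaves, and on sections of line bundles.

\begin{definition}[\cite{nakayama}]
Let \(v\) be a divisorial valuation on a smooth projective variety \(X\). For a big \(\R\)-divisor \(D\), put
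\[
\sigma_v(D) = \inf \{ v(D^\prime) : D^\prime \equiv D, \ D^\prime \geq 0 \}.
\]
For pseudoeffective \(D\), put \(\sigma_v(D) = \lim_{\epsilon \to 0^+} \sigma_v(D + \epsilon A)\), where \(A\) is any ample divisor. Finally, put
\[
N_\sigma(D) = \sum_{\Gamma \subset X} \sigma_{\ord_\Gamma}(D) \, \Gamma, \qquad P_\sigma(D) = D - N_\sigma(D).
\]
\end{definition}

\begin{proposition}[{\cite[Chapter III]{nakayama}, \cite[\S\S 2--3]{elmnp}}]
\label{sigma}
The function \(\sigma_v\) is homogeneous of degree one on \(\Effb(X)\) and continuous on the big cone. Moreover:
\begin{enumerate}
\item If \(D\) is big and Cartier, then \(\sigma_v(D)\) is the infimum of \(v(s)/m\) over all \(m \geq 1\) and all nonzero \(s \in H^0(X,mD)\).
\item If \(f : W \to X\) is birational, then \(\sigma_v(f^\ast D) = \sigma_v(D)\).
\item If \(f^\ast D \equiv P + N\) with \(P\) nef and \(N\) effective, then \(D\) is pseudoeffective and \(\sigma_v(D) \leq v(N)\).
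\end{enumerate}
\end{proposition}

Let \(V\) be a vector bundle on a smooth projective curve \(C\). For \(t \in \R\), denote by \(V^{\geq t}\) the largest step of the Harder--Narasimhan filtration whose semistable factors all have slope at least \(t\). Any map to \(V\) from a bundle whose slopes are all at least \(t\) factors through \(V^{\geq t}\). In characteristic zero, semistability is preserved by tensor products, symmetric powers, and pullback under finite maps of curves~\cite[\S 6.4]{pag}.

\begin{definition}
Let \(\pi : X \to C\) be a surjective morphism from a smooth projective variety, and fix a fiber \(F = \pi^\ast p\). For a line bundle \(L\) on \(X\) and an integer \(d\), let \(\fa(L,d) \subseteq \cO_X\) be the image of the evaluation map
\[
\pi^\ast \bigl( (\pi_\ast L)^{\geq d} \bigr) \otimes L^{-1} \to \cO_X.
\]
\end{definition}

This ideal serves as a numerical substitute for the base ideal of \(L - dF\). It can be nonzero even if no multiple of \(L - dF\) has a section.

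\begin{lemma}
\label{ideals}
With this notation:
\begin{enumerate}
\item If \(s\) is a nonzero section of \(L - dF\), then \(\fa(L,d) \neq 0\), and \(v(s) \geq v(\fa(L,d))\) for every divisorial valuation \(v\).
\item If \(f : W \to X\) is birational and \(\fa(L,d) \cdot \cO_W = \cO_W(-N)\) for a divisor \(N\), then \(f^\ast(L - dF) - N\) is nef.
\end{enumerate}
\end{lemma}
\begin{proof}
The section \(s\) is a map \(\cO_C(dp) \to \pi_\ast L\), which factors through \((\pi_\ast L)^{\geq d}\). Local equations of its divisor therefore lie in \(\fa(L,d)\), proving (1).

For (2), the line bundle \(f^\ast L(-N)\) is a quotient of the pullback of \((\pi_\ast L)^{\geq d}\). It is thus globally generated on every curve contained in a fiber. On the normalization of a curve of degree \(e > 0\) over \(C\), it is a quotient of a bundle whose slopes are at least \(de\), and so it has degree at least \(de\).
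\end{proof}

\section{Bundles over curves}
\label{curvesect}

Let \(E\) be a bundle of rank \(r \geq 2\) on \(C\), and let \(\pi : X = \P(E) \to C\) be the projection. List the slopes of the semistable factors of \(E\) as \(\mu_1 \geq \cdots \geq \mu_r\), each repeated according to its rank. Call a local frame \(x_1,\ldots,x_r\) of \(E\) \emph{adapted} if each \(E^{\geq t}\) is spanned by the \(x_i\) with \(\mu_i \geq t\). Adapted frames exist near every point of \(C\). The following fact also underlies the volume computations of Wolfe and Chen~\cite{wolfe,chen}.

\begin{lemma}
\label{monomials}
In an adapted frame, \((\Sym^m E)^{\geq t}\) is spanned by the monomials \(x_1^{b_1} \cdots x_r^{b_r}\) of degree \(m\) with \(\sum b_i \mu_i \geq t\).
\end{lemma}
\begin{proof}
These monomials span the sum of the images of \(E^{\geq t_1} \otimes \cdots \otimes E^{\geq t_m}\) over all \(t_1 + \cdots + t_m \geq t\). They therefore define a global filtration of \(\Sym^m E\) by subbundles. Its graded piece of index \(t\) is a direct sum of tensor products of symmetric powers of the semistable factors of \(E\), each summand having slope \(t\). This piece is semistable of slope \(t\), so the filtration is the Harder--Narasimhan filtration.
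\end{proof}

For \(t \leq \mu_1\), consider the nonempty polytope
\[
\Delta_t = \Bigl\{ a \in \R_{\geq 0}^r : \sum a_i = 1, \ \sum a_i \mu_i \geq t \Bigr\}.
\]
Given a divisorial valuation \(v\) on \(X\), choose an adapted frame on an open subset of \(C\) whose preimage meets the center of \(v\). Regard the \(x_i\) as sections of \(\cO_X(1)\) over this preimage, and put
\[
h_v(t) = \min_{a \in \Delta_t} \sum a_i \, v(x_i).
\]
The region above the graph of \(h_v\) is the convex hull of the quadrants
\[
\{ (t,y) : t \leq \mu_i, \ y \geq v(x_i) \}, \qquad i = 1,\ldots,r.
\]
Hence \(h_v\) is continuous, and it is affine on each interval \([\mu_{j+1},\mu_j]\). The important point is that these intervals do not depend on \(v\). Since the \(x_i\) generate \(\cO_X(1)\), some \(v(x_i)\) vanishes, and so \(h_v(t) = 0\) for \(t \leq \mu_r\).

\begin{theorem}
\label{formula}
The divisor \(\xi - tF\) is pseudoeffective if and only if \(t \leq \mu_1\), and in that case \(\sigma_v(\xi - tF) = h_v(t)\) for every divisorial valuation \(v\). Choose \(m \geq 1\) so that the numbers \(m\mu_j\) and the vertices of the polytopes \(m \Delta_{\mu_j}\) are all integral, and let \(f : W \to X\) be a common log resolution of the ideals \(\fa(m\xi,m\mu_j)\), for \(j = 1,\ldots,r\). Then \(P_\sigma(f^\ast(\xi - tF))\) is nef for every real \(t \leq \mu_1\).
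\end{theorem}
\begin{proof}
Suppose that \(k \geq 1\) and \(kt\) are integers. By Lemma~\ref{monomials}, the ideal \(\fa(k\xi,kt)\) is zero if \(t > \mu_1\). Otherwise it is locally generated by the monomials whose exponents are the lattice points of \(k\Delta_t\). Thus
\begin{equation}
\label{idealbound}
v(\fa(k\xi,kt)) \geq k \, h_v(t),
\end{equation}
with equality if the vertices of \(k\Delta_t\) are integral.

Define effective \(\Q\)-divisors \(N(\mu_j)\) on \(W\) by
\[
\fa(m\xi,m\mu_j) \cdot \cO_W = \cO_W(-m N(\mu_j)).
\]
Then \(N(\mu_r) = 0\). Put \(N(t) = 0\) for \(t \leq \mu_r\), and define \(N(t)\) on each interval \([\mu_{j+1},\mu_j]\) by linear interpolation. The equality case of \eqref{idealbound} gives \(v(N(\mu_j)) = h_v(\mu_j)\). As \(h_v\) is affine on the same intervals, it follows that
\[
v(N(t)) = h_v(t) \qquad \text{for all \(v\) and all \(t \leq \mu_1\).}
\]
The divisor \(P(t) = f^\ast(\xi - tF) - N(t)\) is nef at each \(t = \mu_j\), by Lemma~\ref{ideals}(2). Since the nef cone is convex and contains \(f^\ast F\), it is nef for all \(t \leq \mu_1\). By Proposition~\ref{sigma}(3), \(\xi - tF\) is pseudoeffective for these \(t\), and \(\sigma_v(\xi - tF) \leq h_v(t)\).

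Fix \(t_0 \ll 0\), so that \(A = \xi - t_0 F\) is ample. If \(\xi - tF\) is pseudoeffective, then \(\xi - t^\prime F\) is big for all \(t^\prime < t\). For rational \(t^\prime > \mu_1\), no multiple of \(\xi - t^\prime F\) has a section, by Lemma~\ref{ideals}(1). This proves the first assertion, and shows that \(\xi - tF\) is big for \(t < \mu_1\).

For rational \(t < \mu_1\), Proposition~\ref{sigma}(1), Lemma~\ref{ideals}(1) and \eqref{idealbound} give \(\sigma_v(\xi - tF) \geq h_v(t)\). So \(\sigma_v(\xi - tF) = h_v(t)\) for these \(t\), and by continuity for all real \(t < \mu_1\). The equality at \(t = \mu_1\) follows by adding \(\epsilon A\) and using the continuity of \(h_v\). Applying this to the prime divisors on \(W\) yields \(N_\sigma(f^\ast(\xi - tF)) = N(t)\), so the positive part is the nef divisor \(P(t)\).
\end{proof}

A pseudoeffective class on \(X\) is either a nonnegative multiple of \(F\), which is nef, or a positive multiple of some \(\xi - tF\). Theorem~\ref{curves} follows, the case of rank one being trivial.

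\section{Main example}
\label{examplesect}

We now prove Theorem~\ref{higher}. As in Nakayama's example, the obstruction will come from a split \(\P^2\)-bundle over a surface with round nef cone. Here that bundle only maps to a small subvariety of \(\P(E)\), and the work is to show that enough of its sections extend. We start from direct images of line bundles under a double cover of the plane, a construction due to Schwarzenberger~\cite{schwarzenberger}.

Every even lattice of signature \((1,\rho-1)\) with \(\rho \leq 10\) is the N\'eron--Severi lattice of a projective K3 surface~\cite[Corollary 2.9]{morrison}. Let \(S\) be a K3 surface for which this lattice has an orthogonal basis \(H,L_1,L_2\) with
\[
H^2 = 2, \qquad L_1^2 = L_2^2 = -1800.
\]
No class has square \(-2\), because \(-1\) is not a square modulo \(3\). So \(S\) contains no negative curve, and its nef and pseudoeffective cones both equal the closed positive cone. Changing sign if necessary, we may take \(H\) ample. For real \(a_0,a_1,a_2\), we have
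\begin{equation}
\label{round}
30 a_0 H + a_1 L_1 + a_2 L_2 \text{ is nef (or pseudoeffective)} \iff a_0 \geq \sqrt{a_1^2 + a_2^2}.
\end{equation}

An ample linear system on a K3 surface without \((-2)\)-curves is base point free~\cite{saintdonat}. Thus \(\abs{H}\) defines a finite double cover \(g : S \to \P^2\), with \(g_\ast \cO_S = \cO \oplus \cO(-3)\). Let \(\imath\) be the covering involution. Since \(L_j \cdot H = 0\), the divisor class \(L_j\) pushes forward to zero. It follows that \(\imath^\ast L_j \equiv -L_j\), and that the rank two bundle \(G_j = g_\ast \cO_S(L_j)\) has determinant \(\cO(-3)\).

\begin{lemma}
\label{quotients}
Let \(\phi : C \to S\) be a morphism from a smooth projective curve, and put \(d = \deg \phi^\ast H\) and \(\ell_j = \deg \phi^\ast L_j\). Then \(\ell_1^2 + \ell_2^2 \leq (30d)^2\), and every line bundle quotient \(Q\) of \(\phi^\ast g^\ast G_j\) satisfies
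\[
\deg Q \geq -\max(3d, \abs{\ell_j}).
\]
\end{lemma}
\begin{proof}
By \eqref{round}, \(30d + a_1 \ell_1 + a_2 \ell_2 \geq 0\) for every unit vector \((a_1,a_2)\), which is the first claim.

As \(g\) is finite, the evaluation map \(g^\ast G_j \to \cO_S(L_j)\) is surjective. Its kernel is a line bundle of class \(-3H - L_j\). Pulling back by \(\imath\) gives a second surjection from \(g^\ast G_j\), with target of class \(-L_j\) and kernel of class \(-3H + L_j\). Pull both sequences back to \(C\). If one of the two kernels maps to zero in \(Q\), then \(\deg Q = \pm \ell_j\). If neither does, then \(\deg Q \geq -3d + \abs{\ell_j} \geq -3d\).
\end{proof}

Next we extend \(G_j\) to a projective space of any dimension without creating new negative quotients. Fix \(n \geq 2\) and a linear embedding \(\P^2 \subseteq \P^n\).

\begin{lemma}
\label{extend}
There is a vector bundle \(E_j\) on \(\P^n\) with a surjection \(E_j \vert_{\P^2} \to G_j\) having the following property. If \(\psi : C \to \P^n\) is a morphism from a smooth projective curve and \(Q\) is a line bundle quotient of \(\psi^\ast E_j\) of negative degree, then \(\psi(C) \subseteq \P^2\) and \(Q\) is a quotient of \(\psi^\ast G_j\).
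\end{lemma}
\begin{proof}
For \(n = 2\), take \(E_j = G_j\). Suppose that \(n > 2\), and that a suitable bundle \(E_j^\prime\) has been found on a hyperplane \(\Lambda \supseteq \P^2\). For some \(k,r \geq 1\), it embeds as a subbundle of \(\cO_\Lambda(k)^{\oplus r}\). Define
\[
E_j = \ker \bigl( \cO_{\P^n}(k)^{\oplus r} \to \cO_\Lambda(k)^{\oplus r} / E_j^\prime \bigr).
\]
This sheaf is locally free, being the kernel of a surjection from a vector bundle onto a vector bundle on a smooth divisor. It fits into an exact sequence
\[
0 \to \cO_{\P^n}(k-1)^{\oplus r} \to E_j \to E_j^\prime \to 0.
\]
The first term is globally generated, so its pullback maps to zero in any line bundle \(Q\) of negative degree. A quotient \(Q\) as in the statement is therefore a quotient of \(\psi^\ast E_j^\prime\). This forces \(\psi(C) \subseteq \Lambda\), and we conclude by induction.
\end{proof}

Let \(T = \P(E_1) \times_{\P^n} \P(E_2)\). Write \(\xi_1,\xi_2\) for its two tautological classes and \(h\) for the pullback of a hyperplane. For \(a = (a_0,a_1,a_2)\), put
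\[
M_a = 30 a_0 h + a_1 \xi_1 + a_2 \xi_2.
\]
The quotients \(\cO_S(L_j)\) of the pullbacks of the \(E_j\) define a morphism \(S \to T\), under which \(M_a\) pulls back to the class in \eqref{round}. The next lemma shows that part of the round cone of \(S\) is visible on \(T\).

\begin{lemma}
\label{ample}
Suppose that \(a_1,a_2 > 0\), that \(1/4 \leq a_2/a_1 \leq 4\), and that \(a_0 > \sqrt{a_1^2 + a_2^2}\). Then \(M_a\) is ample.
\end{lemma}
\begin{proof}
Put \(\alpha = \sqrt{a_1^2 + a_2^2}\) and \(M = M_{(\alpha,a_1,a_2)}\). The class \(M\) is ample over \(\P^n\), so \(M + ch\) is ample for \(c \gg 0\). If \(M\) is nef, then \(M + ch\) is ample for every \(c > 0\) by convexity, and the lemma follows.

A morphism from a smooth projective curve \(C\) to \(T\) consists of a map \(\psi : C \to \P^n\), of some degree \(d \geq 0\), and line bundle quotients \(Q_j\) of \(\psi^\ast E_j\). If \(\psi(C) \not\subseteq \P^2\), both quotients have nonnegative degree by Lemma~\ref{extend}, and \(M \cdot C \geq 0\). Otherwise we replace \(C\) by a finite cover and lift \(\psi\) to \(S\). Lemmas~\ref{quotients} and~\ref{extend} then give
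\[
M \cdot C \geq 30 d \alpha - a_1 \max(3d,\abs{\ell_1}) - a_2 \max(3d,\abs{\ell_2}).
\]
If both \(\abs{\ell_j} \geq 3d\), the right side is nonnegative by the Cauchy--Schwarz inequality. If not, we may assume by symmetry that \(\abs{\ell_2} < 3d\). As \(\abs{\ell_1} \leq 30d\), the right side is at least \(30d(\alpha - a_1 - a_2/10)\). This too is nonnegative, because \(a_1 \leq 4a_2\) implies
\[
\Bigl( a_1 + \frac{a_2}{10} \Bigr)^2 \leq a_1^2 + \frac{4}{5} a_2^2 + \frac{1}{100} a_2^2 \leq \alpha^2. \qedhere
\]
\end{proof}

Now let \(B\) be a smooth projective variety of dimension \(n \geq 2\). Choose a finite surjective morphism \(\beta : B \to \P^n\), and set
\[
E = \beta^\ast \bigl( \cO(30) \oplus E_1 \oplus E_2 \bigr), \qquad X = \P(E).
\]
When \(n = 2\), this bundle has rank five. The tautological divisor of a bundle with a big line bundle \(L\) as a summand is big. Indeed, choose \(A\) on the base so that \(\xi + A\) is ample. Then, for small \(\epsilon > 0\),
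\[
\xi = \epsilon(\xi + A) + (1-\epsilon)(\xi - L) + \bigl( (1-\epsilon)L - \epsilon A \bigr)
\]
is the sum of an ample class and two pseudoeffective ones. In particular, \(\xi\) is big on \(X\).

Let \(S^\prime\) be a resolution of a component of \(S \times_{\P^n} B\) that dominates \(S\). Keeping the names \(H,L_1,L_2\) for the pullbacks to \(S^\prime\), let
\[
Y = \P \bigl( \cO_{S^\prime}(30H) \oplus \cO_{S^\prime}(L_1) \oplus \cO_{S^\prime}(L_2) \bigr).
\]
The pullback of \(E\) to \(S^\prime\) surjects, summand by summand, onto this split bundle. We obtain a morphism \(\gamma : Y \to X\) such that \(\gamma^\ast \xi\) is the tautological divisor \(\xi_Y\), which is again big. A section of \(m\xi_Y\) has the form
\[
\sum_{b_0+b_1+b_2 = m} s_b \, z_0^{b_0} z_1^{b_1} z_2^{b_2}, \qquad s_b \in H^0(S^\prime, 30 b_0 H + b_1 L_1 + b_2 L_2),
\]
where \(z_0,z_1,z_2\) are the fiber coordinates. For rational \(\tau > 0\), let \(v_\tau\) be the monomial valuation on \(Y\) that is trivial on \(\C(S^\prime)\) and gives \(z_0/z_1\) and \(z_2/z_1\) the weights \(1\) and \(\tau\). It is divisorial, and its value on the section above is the minimum of \(b_0 + \tau b_2\) over those \(b\) with \(s_b \neq 0\).

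\begin{lemma}
\label{computation}
For rational \(\tau \in (0,1/10]\), put \(\theta(\tau) = \sqrt{2 - 2\tau} - 1 + \tau\). Then:
\begin{enumerate}
\item \(\sigma_{v_\tau}(\xi_Y) \geq \theta(\tau)\).
\item For every \(\epsilon > 0\), there are \(m \geq 1\) and \(s \in H^0(X,m\xi)\) such that \(\gamma^\ast s \neq 0\) and \(v_\tau(\gamma^\ast s) \leq m(\theta(\tau) + \epsilon)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\Omega\) be the set of \(a \in \R_{\geq 0}^3\) with \(a_0 + a_1 + a_2 = 1\) and \(a_0 \geq \sqrt{a_1^2 + a_2^2}\). On the simplex, the last condition is equivalent to \((1-a_1)(1-a_2) \geq 1/2\). For \(a \in \Omega\), the inequality of arithmetic and geometric means gives
\[
a_0 + \tau a_2 = (1-a_1) + (1-\tau)(1-a_2) - (1-\tau) \geq \theta(\tau).
\]
Equality holds at the point \(a^\ast \in \Omega\) with
\[
a_1^\ast = 1 - \sqrt{\frac{1-\tau}{2}}, \qquad a_2^\ast = 1 - \frac{1}{\sqrt{2-2\tau}}.
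\]
For \(\tau \leq 1/10\), both of these numbers lie between \(1/4\) and \(1/3\).

If \(s_b \neq 0\), then pushing its divisor forward to \(S\) and applying \eqref{round} shows that \(b/m \in \Omega\). Together with Proposition~\ref{sigma}(1), this proves (1).

For (2), choose a rational point \(a \in \Omega\) near \(a^\ast\) that satisfies the hypotheses of Lemma~\ref{ample} and has \(a_0 + \tau a_2 \leq \theta(\tau) + \epsilon\). For sufficiently divisible \(m\), there is an element of
\[
H^0(T, mM_a) = H^0 \bigl( \P^n, \cO(30 m a_0) \otimes \Sym^{ma_1} E_1 \otimes \Sym^{ma_2} E_2 \bigr)
\]
whose pullback under \(S \to T\) is nonzero. The bundle on the right pulls back under \(\beta\) to a summand of \(\Sym^m E\), so this element gives a section \(s\) of \(m\xi\). By construction \(\gamma^\ast s\) is a single nonzero monomial with exponent \(ma\), and hence \(v_\tau(\gamma^\ast s) = m(a_0 + \tau a_2)\).
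\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Suppose that \(f : W \to X\) is birational and that \(f^\ast \xi = P + N\), with \(N = N_\sigma(f^\ast \xi)\) and \(P\) nef. Then
\begin{equation}
\label{fixed}
f^\ast \divi(s) \geq mN \qquad \text{for every nonzero } s \in H^0(X,m\xi).
\end{equation}

We first lift \(\gamma\) to a rational map \(Y \rat W\), by the Lang--Nishimura argument. Put \(K = \C(Y)\), so that \(\gamma\) defines a \(K\)-point \(x\) of the smooth variety \(X_K\). The regular local ring at \(x\) is dominated by a valuation ring of the function field of \(X_K\) with residue field \(K\), for instance that of the lexicographic valuation of a regular system of parameters. The center of this valuation on \(W_K\) is a \(K\)-point over \(x\), which is the required lift. Resolve it to a morphism \(\gamma^\prime : Y^\prime \to W\), where \(Y^\prime \to Y\) is birational.

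By \eqref{fixed} and Lemma~\ref{computation}(2), the image of \(\gamma^\prime\) is not contained in the support of \(N\). So \(N^\prime = \gamma^{\prime \ast} N\) is an effective \(\R\)-divisor, and the pullback of \(\xi_Y\) to \(Y^\prime\) is numerically the sum of \(N^\prime\) and a nef class. For \(\tau\), \(\epsilon\), \(m\) and \(s\) as in Lemma~\ref{computation}, Proposition~\ref{sigma}(3) and \eqref{fixed} give
\[
\theta(\tau) \leq \sigma_{v_\tau}(\xi_Y) \leq v_\tau(N^\prime) \leq \frac{v_\tau(\gamma^\ast s)}{m} \leq \theta(\tau) + \epsilon.
\]
Therefore \(v_\tau(N^\prime) = \sqrt{2-2\tau} - 1 + \tau\) for every rational \(\tau \in (0,1/10]\).

On the other hand, \(N^\prime\) is a real linear combination of base point free divisors \(D^\prime\) on \(Y^\prime\). If the rational functions \(\varphi_1,\ldots,\varphi_k\) form a basis of \(H^0(Y^\prime,D^\prime)\), then \(v_\tau(D^\prime) = -\min_i v_\tau(\varphi_i)\). Each \(\varphi_i\) is a quotient of two polynomials in \(z_0/z_1\) and \(z_2/z_1\) over \(\C(S^\prime)\). Hence \(v_\tau(\varphi_i)\), and with it \(v_\tau(N^\prime)\), is a piecewise affine function of \(\tau\) with finitely many pieces. This contradicts the strict concavity of \(\theta\).
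\end{proof}

\begin{remark}
The proof uses only that \(P\) is nef, \(N\) is effective, and \eqref{fixed} holds. It therefore also excludes a decomposition in the sense of Cutkosky, Kawamata and Moriwaki. Being big, \(\xi\) does have a weak Zariski decomposition. We do not know whether divisors without one, such as those of~\cite{lesieutre}, can occur in Picard number two.
\end{remark}

\section{A general set-up}
\label{generalsetup}

In Section~\ref{curvesect}, all the ideals \(\fa(L,d)\) were controlled by finitely many of them. We now formulate this as a finite generation condition, which concerns the Harder--Narasimhan filtrations of direct images rather than their global sections.

Let \(\pi : X \to C\) be a surjective morphism from a smooth projective variety to a smooth curve. Choose line bundles \(L_1,\ldots,L_\rho\) on \(X\) whose classes, together with that of \(F\), form a basis of \(N^1(X)_\R\). For \(u \in \Z^\rho\), write \(L^u = \bigotimes L_i^{\otimes u_i}\). For \(w = (u,d) \in \Z^\rho \times \Z\), put
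\[
D_w = L^u - dF, \qquad \cA_w = (\pi_\ast L^u)^{\geq d}, \qquad \fa_w = \fa(L^u,d).
\]
We extend \(w \mapsto D_w\) linearly and use it to identify \(\R^{\rho+1}\) with \(N^1(X)_\R\). All slopes of \(\cA_{(u,d)} \otimes \cA_{(u^\prime,d^\prime)}\) are at least \(d + d^\prime\), so multiplication of sections makes \(\cA = \bigoplus_w \cA_w\) a graded \(\cO_C\)-algebra. The fan in the next proof is constructed as for finitely generated linear series in~\cite[\S 4]{elmnp}.

\begin{proposition}
\label{criterion}
If the algebra \(\cA\) is generated by finitely many of its graded pieces, then the conclusion of Theorem~\ref{general} holds for \(X\).
\end{proposition}
\begin{proof}
Let \(\cA_{w_1},\ldots,\cA_{w_k}\) be nonzero pieces that generate \(\cA\), and let \(\Sigma\) be the cone spanned by the \(w_j\). Each \(D_{w_j}\) is pseudoeffective by Lemma~\ref{ideals}(2), so \(\Sigma \subseteq \Effb(X)\). For integral \(w\), we have
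\begin{equation}
\label{generation}
\fa_w = \sum \fa_{w_1}^{n_1} \cdots \fa_{w_k}^{n_k},
\end{equation}
the sum running over nonnegative integers \(n_j\) with \(\sum n_j w_j = w\). If \(D_w\) is big, then \(\fa_{mw} \neq 0\) for some \(m \geq 1\) by Lemma~\ref{ideals}(1), and so \(w \in \Sigma\). Since \(\Sigma\) is closed, it equals \(\Effb(X)\).

For a divisorial valuation \(v\) and \(w \in \Sigma\), put
\[
h_v(w) = \min \Bigl\{ \sum c_j \, v(\fa_{w_j}) : c_j \in \R_{\geq 0}, \ \sum c_j w_j = w \Bigr\}.
\]
The region above the graph of \(h_v\) is the cone generated by the points \((w_j, v(\fa_{w_j}))\) and \((0,1)\). Thus \(h_v\) is continuous, and \(\Sigma\) is covered by cones spanned by subsets of the \(w_j\), on each of which \(h_v\) is linear. Choose a finite rational simplicial fan with support \(\Sigma\) such that every cone spanned by a subset of the \(w_j\) is a union of cones of the fan. Then, for every \(v\), the function \(h_v\) is linear on each cone of this fan.

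By \eqref{generation}, \(v(\fa_w) \geq h_v(w)\) for integral \(w \in \Sigma\). The minimum defining \(h_v(w)\) is attained at a solution for which the \(w_j\) with \(c_j \neq 0\) are linearly independent. Let \(m\) be a positive common multiple of the nonzero minors of the matrix with columns \(w_j\). By Cramer's rule, the numbers \(mc_j\) are integers for such a solution. Hence
\[
v(\fa_{mw}) = m \, h_v(w) \qquad \text{for all \(v\) and all integral \(w \in \Sigma\).}
\]

Let \(f : W \to X\) be a common log resolution of the ideals \(\fa_{mw}\), where \(w\) runs over the primitive generators of the rays of the fan. For these \(w\), define \(N(w)\) by \(\fa_{mw} \cdot \cO_W = \cO_W(-mN(w))\), and extend \(N\) linearly over each cone. For all \(w \in \Sigma\), the divisor \(N(w)\) is then effective, with \(v(N(w)) = h_v(w)\), and \(f^\ast D_w - N(w)\) is nef by Lemma~\ref{ideals}(2). Consequently \(\sigma_v(D_w) \leq h_v(w)\).

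If \(w\) is rational and \(D_w\) is big, the reverse inequality follows from Proposition~\ref{sigma}(1) and Lemma~\ref{ideals}(1). It extends to the big cone by continuity, and then to all of \(\Sigma\) by the definition of \(\sigma_v\) and the continuity of \(h_v\). So \(N_\sigma(f^\ast D_w) = N(w)\) for every \(w \in \Sigma\), which proves the proposition.
\end{proof}

To apply this to associated bundles, we use the canonical reduction of a principal bundle, in the following form. Fan, Luo and Qu used it in a similar way to compute augmented base loci on flag bundles~\cite{flq}.

\begin{theorem}[{\cite[\S 10]{atiyahbott}, \cite{rr}; see also \cite[\S 5.1]{schieder}}]
\label{canonical}
Let \(G\) be a connected reductive group and \(\cP\) a principal \(G\)-bundle on \(C\). There are a parabolic subgroup \(Q \subseteq G\), a reduction \(\cP_Q\) of \(\cP\), and a rational one-parameter subgroup \(\lambda\) of \(Q\) with the following property. For every finite-dimensional representation \(U\) of \(G\) and every \(t\), the sum \(U^{\geq t}\) of the \(\lambda\)-weight spaces of weight at least \(t\) is \(Q\)-stable, and
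\[
(\cP \times^G U)^{\geq t} = \cP_Q \times^Q U^{\geq t}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{general}]
Choose line bundles \(M_1,\ldots,M_\rho\) on \(Z\) whose classes form a basis of \(N^1(Z)_\R\). After passing to powers, we may assume that they are \(G\)-linearized. They then define line bundles \(L_1,\ldots,L_\rho\) on \(X\). As \(Z\) is a Mori dream space~\cite{hukeel}, the group \(\Pic(Z)\) is finitely generated, and
\[
R = \bigoplus_{u \in \Z^\rho} R_u, \qquad R_u = H^0(Z,M^u),
\]
is a finitely generated algebra, on which \(G\) acts.

Given any line bundle on \(X\), some positive power of it agrees with some \(L^u\) on one fiber. The two then agree on every fiber, because \(\Pic(Z)\) is discrete, and so they differ by a pullback from \(C\). Thus the \(L_i\) and \(F\) form a basis of \(N^1(X)_\R\).

We have \(\pi_\ast L^u = \cP \times^G R_u\). By Theorem~\ref{canonical}, \(\cA\) is the sheaf of algebras associated to \(\cP_Q\) and the graded \(Q\)-algebra
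\[
A = \bigoplus_{(u,d)} R_u^{\geq d} \, z^d \subseteq R[z,z^{-1}].
\]
Choose generators \(y_1,\ldots,y_l\) of \(R\) that are homogeneous for the \(\Z^\rho\)-grading and are weight vectors for \(\lambda\), with weights \(\lambda_1,\ldots,\lambda_l \in \Q\). Then \(A\) is spanned by the elements \(y_1^{b_1} \cdots y_l^{b_l} z^d\), where \((b,d)\) runs over the semigroup
\[
\Bigl\{ (b,d) \in \Z_{\geq 0}^l \times \Z : \sum b_i \lambda_i \geq d \Bigr\}.
\]
This semigroup is finitely generated by Gordan's lemma. Hence \(A\), and therefore \(\cA\), is generated by finitely many graded pieces, and Proposition~\ref{criterion} applies.
\end{proof}

\end{document}
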